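# The genealogy of a particle filter: a small-time coupling with branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the genealogy of the entire population of a strongly mixing particle filter with $N$ particles. The number of ancestors $n$ generations back is asymptotic to $2N/S_n$ throughout the range $1\ll n\ll N$, where $S_n$ is an explicit deterministic clock. For $n$ of order $N$ it follows Kingman's coalescent started from infinity. It follows that the time to the most recent common ancestor is of order $N$, and we find its limit law. We also determine the cost of storing all ancestral paths up to an error $O(N)$. The proofs compare the genealogy with two branching processes driven by the same random environment. An example shows that bounded weights alone do not imply the known upper bounds of order $N\log N$.

## 1. Introduction and main results

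Particle filters, also called sequential Monte Carlo algorithms, approximate a sequence of probability measures by $N$ particles which are repeatedly weighted, resampled and moved. In the language of population genetics they are Wright–Fisher models with selection and mutation. Resampling makes the ancestral lines of the particles merge. This *path degeneracy* governs the memory used by the algorithm [10], and it limits the variance estimators which are built from the genealogy [14].

Existing results for non-neutral models are of two kinds: upper bounds for the whole population [10], and limit theorems for a sample of fixed size [4, 5, 12, 13]. Our goal is to find the true behavior of the whole population. This requires following the number of ancestors from $N$ down to $1$, that is, finding the speed at which a particle filter comes down from infinity.

The method is adapted from Berestycki, Berestycki and Limic [2]. They work conditionally on the point process which drives a $\Lambda$-coalescent, and use it to drive two slightly perturbed branching processes. The numbers of surviving families in these two processes enclose the number of blocks at small times. Here the role of the point process is played by the positions of all the particles. Their pathwise comparison, which rests on the lookdown construction, is replaced by a comparison of Laplace transforms.

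Throughout, $C$ and the constants implicit in $O(\cdot)$ depend only on the constant $a$ in (H) below, unless stated otherwise. We write $\Rightarrow$ for convergence in distribution.

### 1.1. Particle filters and their genealogies

Let $\eta_0$ be a probability measure on a measurable space. Let $M_k(x,dy)=m_k(x,y)\lambda_k(dy)$, $k\ge1$, be Markov kernels with densities with respect to $\sigma$-finite measures. Let $G_k$, $k\ge0$, be positive functions, called potentials.

Generation $0$ consists of $N\ge2$ particles with i.i.d. positions $X_0^1,\dots,X_0^N$ of law $\eta_0$. Given the past, each particle $j$ of generation $k$ independently chooses a parent $i$ with probability proportional to $G_{k-1}(X_{k-1}^i)$. It then draws its position $X_k^j$ from $M_k(X_{k-1}^i,\cdot)$. This is the bootstrap filter with multinomial resampling.

Fix a horizon $T\ge1$. For $0\le n\le T$, let $A_n$ be the number of particles of generation $T-n$ which have descendants in generation $T$. Put
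$$
D=\min\{n:A_n=1\}\wedge T,\qquad L=\sum_{n=0}^TA_n .
$$
Thus $D$ is the time to the most recent common ancestor, and $L$ is the number of states one must store to keep all $N$ paths.

We make the usual strong mixing assumption: for some $a\ge1$ and all $k,x,x',y$,
$$
0<G_{k-1}(x)m_k(x,y)\le a\,G_{k-1}(x')m_k(x',y)<\infty. \tag{H}
$$

Jacob, Murray and Rubenthaler [10] gave the bounds $\mathbb ED=O(N\log N)$ and $\mathbb EL\le T+O(N\log N)$. In the neutral case, where the potentials are constant, it is classical that $\mathbb ED$ is only of order $N$; see, e.g., [7].

Koskela, Jenkins, Johansen and Spanò [12] obtained Kingman's coalescent, on a random time scale of order $N$, as the limiting genealogy of a sample of fixed size. Their work was extended in [4, 5] and corrected in [13]. Tough [16] proved a related Wright–Fisher limit, forward in time, for Fleming–Viot particle systems. These limit theorems do not control $D$ or $L$. To my knowledge, neither the limit law of $D$ nor the asymptotics of $L$ were known for non-neutral filters.

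Let $Q_k(x,dy)=G_{k-1}(x)M_k(x,dy)$ and $Q_{k,l}=Q_{k+1}\cdots Q_l$. Let $\eta_k$ be the probability measure proportional to $\eta_0Q_{0,k}$. Define
$$
h_k=Q_{k,T}1,\qquad \sigma_k^2=\frac{\eta_k(h_k^2)}{\eta_k(h_k)^2},\qquad S_n=\sum_{k=T-n}^{T-1}\sigma_k^2 .
$$
By (H) we have $\sup h_k\le a\inf h_k$, so $n\le S_n\le an$. The quantity $S_T-T$ is the familiar asymptotic relative variance of the particle estimate of the normalizing constant [6, Chapter 9].

**Theorem 1.** *Assume* (H). *For all $N\ge2$ and $1\le n\le T$,*
$$
\mathbb E\Big|A_n-\frac{2N}{S_n}\Big|\le C\Big(1+\sqrt{\frac Nn}+\frac{N\log(n+1)}{n^2}\Big). \tag{1}
$$
*In particular, $S_nA_n/(2N)\to1$ in $L^1$ whenever $n\to\infty$ and $n/N\to0$.*

Let $(K_t,t>0)$ be the number of blocks of Kingman's coalescent [11]. It starts from infinity and jumps from $r$ to $r-1$ at rate $\binom r2$. Let $\zeta$ be its hitting time of $1$, so that $\mathbb E\zeta=2$.

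**Theorem 2.** *Assume* (H).

(i) *For all $N$ and $T$,*
$$
\mathbb E\Big|L-T-\sum_{n=1}^{N\wedge T}\frac{2N}{S_n}\Big|\le CN .
$$

(ii) *For all $N,T,n$ we have $\mathbb P(D>n)\le Ce^{-n/(aN)}$. Hence $\mathbb ED\le CN$.*

(iii) *Let $N\to\infty$ with $a$ fixed, where $T$ and the model may depend on $N$. If $n_1\le\dots\le n_p\le T$ and $S_{n_i}/N\to\tau_i\in(0,\infty)$, then*
$$
(A_{n_1},\dots,A_{n_p})\Rightarrow(K_{\tau_1},\dots,K_{\tau_p}).
$$
*If $T/N\to\infty$, then $S_D/N\Rightarrow\zeta$.*

In filtering, the potentials are functions of a stationary sequence of observations. The clock then reduces to one constant.

**Corollary 3.** *Let $(G_{k-1},M_k)_{k\in\mathbb Z}$ be a stationary ergodic random sequence satisfying* (H) *with deterministic $a$. There is a constant $\sigma^2\in[1,a]$ such that, as $N\to\infty$ and $T/N\to\infty$,*
$$
\frac{L-T}{N\log N}\to\frac2{\sigma^2}\ \text{ in }L^1,\qquad \frac{\sigma^2D}{N}\Rightarrow\zeta,\qquad \mathbb ED\sim\frac{2N}{\sigma^2}.
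$$
*If $Q_k=Q$ for all $k$, then $\sigma^2=\eta(h^2)/\eta(h)^2$, where the probability measure $\eta$ and the positive function $h$ are the principal left and right eigenvectors of $Q$. In that case, for all $T\ge N$,*
$$
\mathbb E\big|L-T-2\sigma^{-2}N\log N\big|\le CN.
$$

The bounds of [10] are stated under the sole assumption that the potentials are bounded above and below. Our last result shows that some mixing hypothesis has to be added.

**Proposition 4.** *There are a model with four states and $1\le G_k\le2^{32}$, and horizons $T=T_N$, such that*
$$
\mathbb P\big(D\ge N^{1+1/200}\ \text{ and }\ L-T\ge N^{1+1/200}\big)\to1 .
$$

*Organization of the paper.* In Section 2 we condition on the positions of the particles and study branching processes in the resulting environment. In Section 3 we compare them with the genealogy. This gives versions of our results in every fixed environment, with a clock that depends on the environment. In Section 4 we show that this clock is close to $S_n/N$ and prove the two theorems and the corollary. The Appendix contains the proof of Proposition 4.

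## 2. Preliminaries

### 2.1. The environment of a particle filter

We say that generation $T-n$ is at *lag* $n$, and we label its individuals by $[N]=\{1,\dots,N\}$.

**Definition 5.** An *environment* is a sequence $B=(B_1,\dots,B_T)$ of stochastic $N\times N$ matrices with all entries in $[1/(aN),a/N]$. Under $\mathbb P^B$, individual $j$ at lag $n-1$ chooses individual $i$ at lag $n$ as its parent with probability $B_n(j,i)$, independently over all $j$ and $n$.

The following observation is familiar from backward sampling algorithms; see [8].

**Lemma 6.** *Given all positions $(X_k^i)_{k\le T,\,i\le N}$, the genealogy of the particle filter has law $\mathbb P^B$, where, with $k=T-n+1$,*
$$
B_n(j,i)=\frac{G_{k-1}(X_{k-1}^i)\,m_k(X_{k-1}^i,X_k^j)}{\sum_{i'}G_{k-1}(X_{k-1}^{i'})\,m_k(X_{k-1}^{i'},X_k^j)} . \tag{2}
$$

*Proof.* Given generation $0$, the joint density of the positions $x_k^j$ and the parents $i(k,j)$ is
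$$
\prod_{k=1}^T\prod_{j=1}^N\frac{G_{k-1}\big(x_{k-1}^{i(k,j)}\big)\,m_k\big(x_{k-1}^{i(k,j)},x_k^j\big)}{\sum_{i'}G_{k-1}(x_{k-1}^{i'})}.
$$
For fixed positions, each factor involves only one parent. The bounds on the entries of (2) follow from (H). ∎

Until the end of Section 3 we fix an environment. For probability vectors $\mu,\mu'$, the lower bound on the entries gives
$$
\|\mu B_n-\mu'B_n\|_1\le\rho\,\|\mu-\mu'\|_1,\qquad \rho=1-1/a. \tag{3}
$$
Let $\pi_0$ be uniform on $[N]$, and put
$$
\pi_n=\pi_{n-1}B_n,\qquad c_n=\sum_i\pi_n(i)^2,\qquad t_n=c_1+\dots+c_n .
$$
The entries of $\pi_n$ lie in $[1/(aN),a/N]$, and $1/N\le c_n\le a/N$. We call $(t_n)$ the *clock* of the environment.

### 2.2. Branching processes in an environment

Fix a lag $n\ge1$, a set $J\subset[N]$ and $\theta\ge1$. We define vectors $Z_n^\theta,Z_{n-1}^\theta,\dots,Z_0^\theta$, so that time runs as the lag decreases. Set $Z_n^\theta=\mathbf 1_J$. Given the previous vectors, the variables $\theta Z_{l-1}^\theta(j)$, $j\in[N]$, are independent and Poisson with means $\theta(B_lZ_l^\theta)(j)$. This is a multitype branching process whose individuals have mass $1/\theta$. Its mean does not depend on $\theta$.

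Define row vectors $u_l,w_l$ and numbers $V_l$ by
$$
u_0\equiv1,\qquad w_l=u_{l-1}B_l,\qquad u_l(i)=1-e^{-w_l(i)},\qquad V_l=\sum_iu_l(i).
$$
With the convention $0^0=1$, put $\Phi_l^\theta(z)=\prod_i(1-u_l(i))^{\theta z(i)}$. Then
$$
\Phi_0^\theta(z)=\mathbf 1_{\{z=0\}},\qquad \Phi_l^\theta(z)=\exp(-\theta\,u_{l-1}B_lz)\quad(l\ge1). \tag{4}
$$
The Poisson generating function shows that $\Phi_l^\theta(Z_l^\theta)$ is a martingale as $l$ decreases. Writing $w_n(J)=\sum_{i\in J}w_n(i)$, we get
$$
\mathbb P^B(Z_0^\theta=0)=e^{-\theta w_n(J)}. \tag{5}
$$

#### 2.2.1. The number of surviving families

For $\theta=1$ and $J=[N]$, the expected number of initial individuals whose families survive is $V_n$. The next result is a uniform version of Kolmogorov's estimate for critical branching processes.

**Proposition 7.** *For $1\le n\le T$,*
$$
V_n\le\frac{CN}n,\qquad\Big|V_n-\frac2{t_n}\Big|\le\frac{CN\log(n+1)}{n^2}.
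$$

*Proof.* Let $\varphi(x)=e^{-x}-1+x$. Since $\sum_iw_n(i)=V_{n-1}$,
$$
V_{n-1}-V_n=\sum_i\varphi(w_n(i)). \tag{6}
$$
We have $w_n(i)\le aV_{n-1}/N\le a$, and $\varphi(x)\ge\kappa x^2$ on $[0,a]$ for some $\kappa=\kappa(a)>0$. By Cauchy–Schwarz, $V_{n-1}-V_n\ge\kappa V_{n-1}^2/N$. Hence $1/V_n-1/V_{n-1}\ge\kappa/N$, and therefore
$$
V_n\le\frac N{1+\kappa n},\qquad\max_iw_n(i)\le\frac Cn. \tag{7}
$$

Let $\hat w_n=w_n/V_{n-1}$ and $\hat u_n=u_n/V_n$. From $x/(1+x)\le1-e^{-x}\le x$ and (7) we obtain
$$
V_{n-1}/V_n=1+O(1/n),\qquad\|\hat u_n-\hat w_n\|_1\le C/n.
$$
Now $\hat w_1=\pi_1$ and $\hat w_{n+1}=\hat u_nB_{n+1}$. By (3), $\delta_n=\|\hat w_n-\pi_n\|_1$ satisfies $\delta_{n+1}\le\rho(\delta_n+C/n)$, so $\delta_n\le C/n$. Both $\hat w_n$ and $\pi_n$ have entries at most $a/N$. Thus $\sum_i\hat w_n(i)^2=c_n+O(1/(nN))$.

Insert $\varphi(x)=\frac12x^2(1+O(x))$ in (6) and divide by $V_nV_{n-1}$. This gives
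$$
\frac1{V_n}-\frac1{V_{n-1}}=\frac{c_n}2+O\Big(\frac1{nN}\Big).
$$
Summing, we find $1/V_n=t_n/2+O(\log(n+1)/N)$. Multiplying by $2V_n/t_n\le CN^2/n^2$ completes the proof. ∎

## 3. The coupling

### 3.1. Coupling construction

*Construction.* Keep $n$ and $J$ as above. Let $\xi_l\in\{0,1\}^N$ be the indicator of the set of individuals at lag $l$ who descend from the set $J$ at lag $n$. Given $\xi_n,\dots,\xi_l$, the variables $\xi_{l-1}(j)$ are independent and Bernoulli with means $(B_l\xi_l)(j)$.

We couple $\xi$ with $Z^1$ and $Z^{1+\varepsilon}$ by running all three in the same environment from the same initial state. Only their conditional laws given the environment will be compared. Note that $Y_l=\pi_l\xi_l$ is a martingale as $l$ decreases, with $Y_n=\pi_n(J)$.

*Heuristics.* While $Y_l$ is small, the Bernoulli variables are nearly Poisson. Then $Y$ resembles Feller's diffusion run on the clock of the environment, which suggests about $2/t_n$ surviving families.

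Dominating each Bernoulli variable by a Poisson variable is too costly. For a family of size about $n$, it inflates the mean by a relative amount of order $n/N$ in each generation, and this matters once $n$ reaches $\sqrt N$. As in [2], we instead keep the mean and perturb the size of the jumps by a factor $1+\varepsilon$.

The following lemma takes the place of the monotonicity lemma of [2].

**Lemma 8.** *Let $\beta,u\in[0,1]$ and $\varepsilon\in(0,1]$. Then $1-\beta u\le e^{-\beta u}$. If $\beta\le\varepsilon/2$, then*
$$
1-\beta+\beta(1-u)^{1+\varepsilon}\ge e^{-(1+\varepsilon)\beta u}.
$$

*Proof.* The first inequality is standard. The second derivative of $(1-u)^{1+\varepsilon}$ is at least $\varepsilon(1+\varepsilon)$ on $[0,1)$. So the left-hand side of the second inequality is at least
$$
1-(1+\varepsilon)\beta u+\tfrac12\varepsilon(1+\varepsilon)\beta u^2.
$$
The right-hand side is at most $1-(1+\varepsilon)\beta u+\frac12(1+\varepsilon)^2\beta^2u^2$, and $(1+\varepsilon)\beta\le\varepsilon$. ∎

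**Proposition 9.** *For every $\varepsilon\in(0,1]$,*
$$
\mathbb P^B(Z_0^{1+\varepsilon}=0)-\frac{2a^2}{\varepsilon}\pi_n(J)\;\le\;\mathbb P^B(\xi_0=0)\;\le\;\mathbb P^B(Z_0^1=0).
$$

*Proof.* Write $\beta_j=(B_l\xi_l)(j)$. By conditional independence,
$$
\mathbb E^B\big[\Phi_{l-1}^\theta(\xi_{l-1})\,\big|\,\xi_n,\dots,\xi_l\big]=\prod_j\big(1-\beta_j+\beta_j(1-u_{l-1}(j))^\theta\big).
$$
By (4), $\Phi_l^\theta(\xi_l)=\prod_je^{-\theta\beta_ju_{l-1}(j)}$. Lemma 8 shows that $\Phi_l^1(\xi_l)$ is a supermartingale. Together with (4) and (5), this gives the upper bound.

Let $\tau$ be the first, that is the largest, $l\in\{1,\dots,n\}$ with $Y_l>\varepsilon/(2a^2)$. Set $\tau=0$ if there is none. For $l>\tau$,
$$
\beta_j\le\frac aN\sum_i\xi_l(i)\le a^2Y_l\le\frac\varepsilon2 .
$$
By Lemma 8, the process $\Phi_l^{1+\varepsilon}(\xi_l)$ stopped at $\tau$ is a submartingale. It is bounded by $1$, so
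$$
e^{-(1+\varepsilon)w_n(J)}\le\mathbb P^B(\xi_0=0)+\mathbb P^B(\tau\ge1).
$$
Doob's inequality for $Y$ bounds the last term by $2a^2\pi_n(J)/\varepsilon$. ∎

### 3.2. The asymptotics for the number of ancestors

**Proposition 10.** *In every environment, for $1\le n\le T$,*
$$
\mathbb E^B|A_n-V_n|\le C\big(1+\sqrt{V_n}\big).
$$
*Consequently, $\mathbb E^B|A_n-2/t_n|$ is bounded by the right-hand side of* (1).

*Proof.* Apply Proposition 9 with $J=\{i\}$, and use $1-(1-u)^{1+\varepsilon}\le(1+\varepsilon)u$. The probability that $i$ has descendants at lag $0$ is then at most $(1+\varepsilon)u_n(i)+2a^2\pi_n(i)/\varepsilon$. Summing over $i$ and taking $\varepsilon=1\wedge V_n^{-1/2}$, we obtain
$$
\mathbb E^BA_n-V_n\le\varepsilon V_n+2a^2/\varepsilon\le C\big(1+\sqrt{V_n}\big). \tag{8}
$$

Next let $J$ contain each individual independently with probability $x=1-e^{-\lambda}$, independently of the genealogy. Then $\xi_0=0$ exactly when $J$ misses all $A_n$ ancestors. The upper bound in Proposition 9 gives
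$$
\mathbb E^Be^{-\lambda A_n}\le\prod_i(1-xu_n(i))\le e^{-xV_n}\le e^{-\lambda V_n+\lambda^2V_n/2}.
$$
Take $\lambda=V_n^{-1/2}$ and use $y_+\le e^{\lambda y-1}/\lambda$. We get $\mathbb E^B(V_n-A_n)_+\le\sqrt{V_n}$. With (8), this proves the first claim. The second follows from Proposition 7. ∎

**Remark 11.** The upper bound in Proposition 9 reflects the negative correlation of coalescing walks, in the spirit of Arratia [1]. Hermon, Li, Yao and Zhang [9] obtained mean-field asymptotics at small times for time-homogeneous coalescing walks on graphs, by a different method.

Once few ancestors remain, we use the usual approximation of rapidly mixing coalescing walks by Kingman's coalescent; compare [15]. Let $K^{(r)}$ be the process $K$ started from $r$.

**Lemma 12.** *Fix $r$ distinct individuals at lag $n$, and let $n\le n'\le T$. The total variation distance between the law of the number of their ancestors at lag $n'$ and the law of $K^{(r)}_{t_{n'}-t_n}$ is at most*
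$$
C_r\Big(1+\frac{n'-n}N\Big)N^{-1/2},
$$
*where $C_r$ depends only on $r$ and $a$.*

*Proof.* In this proof constants may depend on $r$. Suppose first that $n'-n\le\sqrt N$, and put $\Delta=t_{n'}-t_n\le a/\sqrt N$.

Run $r$ independent Markov chains with transition matrices $B_{n+1},B_{n+2},\dots$ from the given individuals. The ancestral lines are obtained by discarding a chain when it meets a surviving chain with a lower label. Let $H$ be the number of coincidences among the independent chains, counted over all pairs and all lags in $(n,n']$. On $\{H\le1\}$ there are $r-H$ ancestors at lag $n'$.

After $l\ge1$ steps, the law of each chain has entries at most $a/N$. By (3) it is within $2\rho^l$ of $\pi_{n+l}$ in $\|\cdot\|_1$. A given pair therefore coincides at that lag with probability $c_{n+l}+O(\rho^l/N)$, and so
$$
\mathbb E^BH=\binom r2\Delta+O(1/N).
$$
Two distinct coincidences both occur with probability at most $a^2/N^2$, as one sees by revealing the steps of the chains one at a time. Hence $\mathbb E^B[H(H-1)]=O(1/N)$. It follows that
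$$
\mathbb P^B(H=1)=\binom r2\Delta+O(1/N),\qquad\mathbb P^B(H\ge2)=O(1/N).
$$
The number of jumps of $K^{(r)}$ in time $\Delta$ satisfies the same two estimates. So the distance is $O(1/N)$, uniformly in the starting individuals.

In general, split $(n,n']$ into $O(1+(n'-n)/\sqrt N)$ intervals of length at most $\sqrt N$. The set of ancestors is a Markov chain under $\mathbb P^B$, so the errors add. ∎

**Proposition 13.** *Take any sequence of environments with $N\to\infty$ and $a$ fixed. If $n_1\le\dots\le n_p$ and $t_{n_i}\to\tau_i\in(0,\infty)$, then $(A_{n_i})_{i\le p}\Rightarrow(K_{\tau_i})_{i\le p}$ under $\mathbb P^B$.*

*Proof.* Fix $0<\delta<\tau_1\wedge1$, and let $n_0$ be the first lag with $t_{n_0}\ge\delta$. Then $t_{n_0}\to\delta$ and $n_0\ge\delta N/a$. By Proposition 10 and Markov's inequality,
$$
\limsup_N\mathbb P^B\big(A_{n_0}\notin[1/\delta,3/\delta]\big)\le C\sqrt\delta .
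$$
Apply Lemma 12 successively between the lags $n_0,n_1,\dots,n_p$. The law of $(A_{n_i})_{i\le p}$ is then within $C\sqrt\delta+o(1)$ of a mixture of the laws of $(K^{(r)}_{\tau_i-\delta})_{i\le p}$ with $r\ge1/\delta$.

We may realize $K^{(r)}$ as $K$ shifted by its hitting time of $r$. This hitting time tends to $0$ as $r\to\infty$, and $K$ has no fixed jump times. Letting $\delta\to0$ finishes the proof. ∎

## 4. The clock and consequences

We now return to the particle filter, with the random environment (2).

**Lemma 14.** *For $1\le n\le T$ we have $\mathbb E|Nc_n-\sigma_{T-n}^2|\le C/\sqrt N$. Hence*
$$
\mathbb E|Nt_n-S_n|\le Cn/\sqrt N. \tag{9}
$$

*Proof.* The argument is of the type used for time-uniform error bounds in [6, 8]. Let $U_1,\dots,U_N$ be i.i.d. with law $\mu$. Let $W$ be a positive function with $\sup W\le a\inf W$, and let $F$ be bounded. Then
$$
\mathbb E\left|\frac{\sum_jW(U_j)F(U_j)}{\sum_jW(U_j)}-\frac{\mu(WF)}{\mu(W)}\right|\le\frac{a\,\mathrm{osc}(F)}{\sqrt N}, \tag{10}
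$$
where $\mathrm{osc}(F)=\sup F-\inf F$. Indeed, after subtracting a constant from $F$ we may assume $\mu(WF)=0$. The numerator is then a sum of centered i.i.d. terms bounded by $\mathrm{osc}(F)\sup W$, and the denominator is at least $N\inf W$.

*Step 1.* Let $p_n$ be the probability vector proportional to $(h_{T-n}(X_{T-n}^i))_{i\le N}$, so that $p_0=\pi_0$. Put $k=T-n+1$. Given the earlier generations, the $X_k^j$ are i.i.d. with law $\mu$ proportional to $\sum_iQ_k(X_{k-1}^i,\cdot)$.

By (2), $B_n(j,i)=F_i(X_k^j)$ for a function $0\le F_i\le a/N$ determined by generation $k-1$. Since $Q_kh_k=h_{k-1}$, we have $\mu(h_kF_i)/\mu(h_k)=p_n(i)$. Applying (10) with $W=h_k$ and summing over $i$, we get
$$
\mathbb E\|p_{n-1}B_n-p_n\|_1\le a^2/\sqrt N.
$$
By (3) and induction, $\mathbb E\|\pi_n-p_n\|_1\le a^3/\sqrt N$. Both vectors have entries at most $a/N$, so
$$
\mathbb E\Big|Nc_n-N\sum_ip_n(i)^2\Big|\le C/\sqrt N. \tag{11}
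$$

*Step 2.* Let $\eta_k^N$ be the empirical measure of generation $k$, and let $f$ be bounded. For $0\le l\le k$ put
$$
W_l=Q_{l,k}1,\qquad F_l=\frac{Q_{l,k}f}{W_l},\qquad R_l=\frac{\eta_l^N(W_lF_l)}{\eta_l^N(W_l)},
$$
and let $R_{-1}=\eta_k(f)$. Note that $R_k=\eta_k^N(f)$. Applying (10) conditionally on the generations before $l$ gives $\mathbb E|R_l-R_{l-1}|\le a\,\mathrm{osc}(F_l)/\sqrt N$.

We have $F_{l-1}=PF_l$ for the Markov kernel $P(x,dy)=Q_l(x,dy)W_l(y)/W_{l-1}(x)$. By (H), $P(x,\cdot)\ge a^{-2}P(x',\cdot)$ for all $x,x'$. Thus $\mathrm{osc}(F_l)\le(1-a^{-2})^{k-l}\mathrm{osc}(f)$. Summing over $l$,
$$
\mathbb E|\eta_k^N(f)-\eta_k(f)|\le a^3\,\mathrm{osc}(f)/\sqrt N. \tag{12}
$$

Finally take $k=T-n$, and rescale $h_k$ so that its values lie in $[1,a]$. Since $N\sum_ip_n(i)^2=\eta_k^N(h_k^2)/\eta_k^N(h_k)^2$, the lemma follows from (11) and (12). ∎

*Proof of Theorem 1.* Since $t_n\ge n/N$ and $S_n\ge n$, (9) gives
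$$
\mathbb E\Big|\frac2{t_n}-\frac{2N}{S_n}\Big|\le\frac{2N}{n^2}\,\mathbb E|Nt_n-S_n|\le\frac{C\sqrt N}n .
$$
Combine this with Lemma 6 and Proposition 10. ∎

*Proof of Theorem 2.* In any environment, two distinct ancestral lines merge in one step with probability $\sum_iB_n(j,i)B_n(j',i)\ge1/(aN)$. Suppose $N\le n\le T$, and single out one of the $A_N$ lines present at lag $N$. Then $A_n-1$ is at most the number of other lines which have not merged with it by lag $n$. Theorem 1 gives $\mathbb EA_N\le C$, so
$$
\mathbb E(A_n-1)\le C\Big(1-\frac1{aN}\Big)^{n-N}. \tag{13}
$$
This proves (ii), which is trivial for $n<N$ and for $n\ge T$.

For (i), write
$$
L=N+\sum_{n=1}^{N\wedge T}A_n+(T-N)_++\sum_{N<n\le T}(A_n-1).
$$
The last sum has mean at most $CN$, by (13). The right-hand side of (1), summed over $n\le N$, is also at most $CN$. This proves (i).

In (iii) we have $n_i=O(N)$, so (9) shows that $t_{n_i}\to\tau_i$ in probability. Construct the systems for all $N$ on one probability space. Every subsequence has a further subsequence along which this convergence is almost sure. Proposition 13 and dominated convergence then give the first assertion.

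Now let $T/N\to\infty$ and $\tau>0$, and let $n$ be the largest lag with $S_n\le\tau N$. For large $N$ we have $n<T$, and $S_n/N\to\tau$. Therefore
$$
\mathbb P(S_D\le\tau N)=\mathbb P(A_n=1)\to\mathbb P(K_\tau=1)=\mathbb P(\zeta\le\tau).\qquad∎
$$

*Proof of Corollary 3.* We use Birkhoff's theorem [3]: a positive linear map whose image has finite diameter $\Delta$ in Hilbert's projective metric contracts that metric by the factor $\tanh(\Delta/4)$. By (H), it applies with $\Delta\le4\log a$ to each $Q_k$, acting on measures or on functions.

Consequently, $\eta_0Q_{k-l,k}$ and $Q_{k,k+l}1$ converge projectively as $l\to\infty$, at a uniform geometric rate. Call the limits $\bar\eta_k$, normalized to be a probability measure, and $\bar h_k$. The sequence $\bar\sigma_k^2=\bar\eta_k(\bar h_k^2)/\bar\eta_k(\bar h_k)^2$ is stationary and ergodic. For some $\gamma=\gamma(a)<1$,
$$
|\sigma_k^2-\bar\sigma_k^2|\le C(\gamma^k+\gamma^{T-k}),\qquad\text{so}\qquad S_n=\sum_{k=T-n}^{T-1}\bar\sigma_k^2+O(1).
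$$

Put $\sigma^2=\mathbb E\bar\sigma_0^2$. By stationarity and the ergodic theorem, $\sup_{n_0\le n\le T}|S_n/n-\sigma^2|$ tends to $0$ in $L^1$ as $n_0\to\infty$, uniformly in $T$.

Apply Theorem 2 conditionally on the model. Part (i) gives the limit for $L$. Part (iii) shows that $D\to\infty$ in probability, so $S_D/D\to\sigma^2$ in probability, and the limit law of $D$ follows. Part (ii) gives the uniform integrability needed for the mean.

If $Q_k=Q$ for all $k$, then $\bar\eta_k$ and $\bar h_k$ are the principal eigenvectors, and $S_n=\sigma^2n+O(1)$. Thus $\sum_{n\le N}1/S_n=\sigma^{-2}\log N+O(1)$, which gives the last claim. ∎

**Remark 15.** Lemma 6 remains true when $G_{k-1}$ and $M_k$ depend on the positions of all earlier particles, provided (H) holds. Propositions 10 and 13 therefore also cover frequency-dependent selection and adaptive algorithms, with the random clock $t_n$.

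## Appendix: An example without mixing

We prove Proposition 4. Particles are red or blue, and color is inherited. We use the finiteness of the population to push the red frequency away from both $0$ and $1$. When red is common, it is likely to produce a rare type which crowds out the other particles for a while. This prevents red from producing a second rare type, which would have given it a small gain.

We first build a model for a given large $N$. There is one blue state $b$, and there are three red states $r,y,z$. Initially each particle is in state $r$ with probability $1/100$, and in state $b$ otherwise. Put
$$
\varepsilon=\tfrac1{25},\qquad\delta=\tfrac1{200},\qquad s=N^{-\delta},\qquad\ell=\lfloor\varepsilon\log_2N\rfloor,\qquad g=N^{5/(4\ell)}.
$$
For large $N$ we have $2^{31}\le g\le2^{32}$. The model repeats the following cycle $\lceil N^{4\delta}\rceil$ times. Potentials equal $1$, and children keep the state of their parent, unless stated otherwise.

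1. Wait for $\lceil N^{1-3\delta}\rceil$ generations.
2. In one generation, each child of an $r$ becomes a $z$ with probability $100/N$.
3. For $\ell$ generations, $G(z)=g$.
4. In one generation, each child of an $r$ becomes a $y$ with probability $N^{-7/8}$.
5. For $\ell$ generations, $G(b)=G(r)=G(y)=g$.
6. For $\ell$ generations, $G(y)=(2sN^{7/8})^{1/\ell}$.
7. In one generation, $G(b)=1+s$, and all red children take the state $r$.

Let $x$ be the red frequency at the start of a cycle, and let $R=\log(x/(1-x))$. Let $\mathcal Z$ be the event that type $z$ is present at the end of stage 3.

**Lemma 16.** *Uniformly in $x\in[10^{-4},9/10]$, outside an event of probability $O(N^{-\varepsilon}\log N)$, the cycle changes $R$ by $-s+o(s)$ on $\mathcal Z$ and by $s+o(s)$ on $\mathcal Z^c$. For large $N$, we have $\mathbb P(\mathcal Z)\ge3/4$ if $x\ge1/10$, and $\mathbb P(\mathcal Z)\le1/4$ if $x\le10^{-3}$.*

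*Proof.* In stage 1 the red frequency is a martingale made of $N\lceil N^{1-3\delta}\rceil$ increments bounded by $1/N$. By Azuma's inequality it moves by at most $s/\log N$, except with probability smaller than any power of $1/N$.

If $W$ is binomial with parameters $N$ and $p>0$, then
$$
\mathbb E\Big[\frac{N-W}W;\,W>0\Big]\le2\,\mathbb E\Big[\frac{N-W}{W+1}\Big]\le\frac{2(1-p)}p. \tag{14}
$$
Let $W$ now be the current number of particles of type $z$. Put $U=W/(N-W)$ and $I=(N-W)/W$, where each is set to $0$ if its denominator vanishes.

By (14) applied to $N-W$, we have $\mathbb EU=O(1/N)$ after stage 2. Each generation then multiplies $\mathbb EU$ by at most $2g$ in stage 3, at most $2/g$ in stage 5, and at most $2$ in stages 4 and 6. Recall that $2^\ell\le N^\varepsilon$ and $g^\ell=N^{5/4}$. Thus $\mathbb EU=O(N^{1/4+\varepsilon})$ throughout, and $\mathbb EU=O(N^{-1+3\varepsilon})$ after stage 6. Similarly, $\mathbb EI\le N(2/g)^\ell\le N^{-1/4+\varepsilon}$ after stage 3.

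By Markov's inequality, outside an event of probability $O(N^{-\varepsilon}\log N)$:

- (a) $U\le N^{1/3}$ throughout stages 2–6;
- (b) $U\le N^{-1/2}$ after stage 6;
- (c) $I\le N^{-1/4+2\varepsilon}$ after stage 3.

By Chernoff's bound, a binomial variable whose mean is at least of order $N^{1/8}$ has relative error at most $N^{-1/24}$, except with probability smaller than any power of $1/N$. We discard these exceptional events in stages 2–7.

Types $r$ and $b$ have equal potentials in stages 2–6. By (a) and induction, their counts remain at least of order $N^{2/3}$. The logarithm of their ratio therefore changes by $O(\ell N^{-1/24})=o(s)$.

On $\mathcal Z$, (c) shows that the expected number of particles of type $y$ created in stage 4 is at most $N^{-1/8+2\varepsilon}\le N^{-\varepsilon}$. We may thus assume that there are none. By (b), stage 7 then yields a total change in $R$ of $-\log(1+s)+o(s)$.

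On $\mathcal Z^c$ there is no particle of type $z$ after stage 3. The count of type $y$ is then at least of order $N^{1/8}$ from stage 4 onward. Its ratio to the count of type $r$ is $2s(1+o(1))$ after stage 6. The total change in $R$ is $\log(1+2s)-\log(1+s)+o(s)$. This proves the first assertion.

After stage 2, $W$ is binomial with mean $100x+o(1)$. This gives the upper bound on $\mathbb P(\mathcal Z)$. If $x\ge1/10$, then $W\ge1$ with probability at least $1-e^{-10}-o(1)$.

Suppose that $W\ge w$ at some point of stage 3, where $w\le N/g$. The next value of $W$ has mean at least $gw/2$. By Chernoff's bound it is at least $2w$, except with probability $e^{-gw/16}$. Taking $w=2^j\wedge(N/g)$ for $j=0,\dots,\ell-1$, we see that type $z$, once present, survives stage 3 with probability at least $0.99$. ∎

*Proof of Proposition 4.* Since $4\delta<\varepsilon$, the probability that an exceptional event of Lemma 16 occurs before $x$ leaves $[10^{-4},9/10]$ tends to $0$. Kill the process at the first such event.

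We have $\frac34e^{-1/2}+\frac14e^{1/2}<1$. Hence, for large $N$, the process $e^{R/(2s)}$, observed at the starts of cycles and set to $0$ after killing, is a supermartingale while $x\in[1/10,9/10]$. An excursion of $x$ above $1/10$ therefore exceeds $9/10$ with probability at most $e^{-c/s}$, for some $c>0$. The same argument with $e^{-R/(2s)}$ bounds the probability that an excursion below $10^{-3}$ goes below $10^{-4}$. There are at most $\lceil N^{4\delta}\rceil$ excursions.

So, with probability tending to $1$, both colors are present at the end of the last cycle, after at least $N^{1+\delta}$ generations. Particles of different colors have different ancestors throughout this period.

To obtain one model for all $N$, run the models for $N_0,N_0+1,\dots$ one after another. Begin each with a generation in which all states are drawn afresh from the initial law. Let $T_N$ be the time at which the model built for $N$ ends. For the filter with $N$ particles and horizon $T_N$, with probability tending to $1$ we have $A_n\ge2$ for all $n\le N^{1+\delta}$. This gives both inequalities. ∎
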